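\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oT}{\overline{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{On the parameter space of limit Bethe subalgebras in Yangians}
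\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bethe subalgebras $B(C)$ of the Yangian $Y(\fg)$, with $C$ a regular element of a maximal torus, form a family of maximal commutative subalgebras. We find all limits of this family for every simple Lie algebra $\fg$. The space parameterizing them is isomorphic to the minimal De Concini--Gaiffi wonderful model of the toric arrangement of roots, as conjectured by Ilin and Rybnikov.

Every limit is a maximal commutative polynomial subalgebra with $\operatorname{rk}\fg$ generators in each degree. It is the product of a Bethe subalgebra $B(C_0)$, where $C_0$ is a point of the compactified torus, and a limit quantum shift of argument subalgebra for the centralizer of $C_0$. We also compute both classical limits of these subalgebras and the centralizer of $B(C_0)$ in the Yangian.
\end{abstract}

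\section{Introduction}

\subsection{Bethe subalgebras and their limits.}
Let $\fg$ be a complex simple Lie algebra of rank $n$ with root system $\Phi$, and let $T$ be a maximal torus of the adjoint group $G$. The Yangian $Y=Y(\fg)$ has two standard filtrations, with $\gr_1Y=\cO(G_1[[t^{-1}]])$ and $\gr_2Y=U(\fg[t])$. We write $Y^{(r)}$ for the components of the first one. The transfer matrices twisted by $C\in G$ generate a commutative subalgebra $B(C)\subset Y$, called a Bethe subalgebra. For $C$ in the set $T^{reg}$ of regular elements of $T$, it is a maximal commutative polynomial subalgebra with $n$ generators in each positive degree \cite{ir19,ilin}.

Thus $d(k)=\dim B(C)\cap Y^{(k)}$ is constant on $T^{reg}$. Let $Z_r$ be the closure of the image of
$$T^{reg}\to\prod_{k\le r}\Gr(d(k),Y^{(k)}),\qquad C\mapsto (B(C)\cap Y^{(k)})_{k\le r}.$$
Each point of $\varprojlim Z_r$ defines a commutative subalgebra of $Y$, called a \emph{limit Bethe subalgebra}. The problem is to describe this space and these subalgebras.

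\subsection{Earlier results.}
In type $A$ the problem was solved by Ilin and Rybnikov \cite{ir18}; the parameter space is a Deligne--Mumford space of stable rational curves. For general $\fg$ they extended the definition of $B(C)$ to the toric variety $\oT$ of the Weyl fan \cite{ir19}. In \cite[Theorem A]{ir21} they computed $\gr_1B(C)$ and $\gr_2B(C)$ for $C\in T$, and showed that $B(C)$ is maximal commutative among the invariants of the centralizer $\fz(C)\subset\fg$. In \cite[Theorem B]{ir21} they found the limit along the curve $C_0\exp(\varepsilon\xi)$, for $C_0\in T$ and $\xi$ outside a countable union of proper closed subsets.

The expected answer involves the minimal wonderful model $\pi:X_\Phi\to\oT$ of De Concini and Gaiffi \cite{dcg}, a smooth projective compactification of $T^{reg}$. It is proved in \cite{ir25} that the \emph{quadratic} parts of Bethe subalgebras extend to $X_\Phi$, and that they separate its points in the classical types. The same paper conjectures that $X_\Phi$ is the parameter space of limit Bethe subalgebras and that distinct points give distinct subalgebras. It also announces a forthcoming paper on this question, which we have not seen. The parallel results for shift of argument subalgebras are due to Shuvalov \cite{shu}, Tarasov \cite{tar}, Aguirre, Felder and Veselov \cite{afv}, and Halacheva, Kamnitzer, Rybnikov and Weekes \cite{hkrw}.

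\subsection{The parameter space.}
Our first result is this conjecture.

\medskip
\noindent{\bf Theorem A.} \emph{For every simple $\fg$, the family $B(C)$, $C\in T^{reg}$, extends to a family of subalgebras $B_x$, $x\in X_\Phi$, such that each map $x\mapsto B_x\cap Y^{(k)}$ is a morphism to $\Gr(d(k),Y^{(k)})$. The resulting morphism $X_\Phi\to Z_r$ is an isomorphism for all $r\ge3$. In particular, the $B_x$ are pairwise distinct and exhaust the limit Bethe subalgebras.}
\medskip

In each exceptional type the bound $r\ge3$ is sharp.

\subsection{Description of the limits.}
A point $C\in\oT$ still has a centralizer $\fz=\fz(C)$, which is a reductive subalgebra of $\fg$. The fiber $\pi^{-1}(C)$ is the De Concini--Procesi compactification of the parameter space of the quantum shift of argument subalgebras $\cA_\xi\subset U(\fz)$. For $x\in\pi^{-1}(C)$ let $\cA_x\subset U(\fz)$ be the limit of $\cA_\xi$ as $\xi\to x$; see \cite[Section 10]{hkrw}. Let $ZU(\fz)$ be the center of $U(\fz)$, and let $\cG_\fz\subset U(\fz[t])$ be the universal Gaudin subalgebra.

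\medskip
\noindent{\bf Theorem B.} \emph{Let $x\in X_\Phi$ be any point, $C=\pi(x)$ and $\fz=\fz(C)$.
\begin{enumerate}
\item $B_x=B(C)\otimes_{ZU(\fz)}\cA_x$.
\item $B_x$ is a maximal commutative subalgebra of $Y$, and it is a polynomial algebra with $n$ generators in each positive degree. The algebra $\gr_1B_x$ is the limit of the classical Bethe subalgebras at $x$, and it is maximal Poisson commutative.
\item $\gr_2B_x=\cG_\fz\cdot\cA_x$.
\end{enumerate}}
\medskip

Applied to the curve $C_0\exp(\varepsilon\xi)$, part (1) gives \cite[Theorem B]{ir21} for every $\xi$ that is regular in $\fz(C_0)$. The proofs use the following strengthening of the maximality statement in \cite[Theorem A]{ir21}.

\medskip
\noindent{\bf Theorem C.} \emph{For any $C\in\oT$, the centralizer of $B(C)$ in $Y$ is $B(C)\otimes_{ZU(\fz)}U(\fz)$, where $\fz=\fz(C)$.}

\subsection{The method.}
Near a point of $X_\Phi$ we restrict classical Bethe subalgebras to a slice. It is modeled on the Hessenberg slice that Tarasov \cite{tar} and Kostant \cite{k09} used for shift of argument subalgebras. A Jacobian computation shows that the restriction map stays invertible at general points of the boundary divisors. Its inverse then extends everywhere by Hartogs' theorem. In the Yangian itself the inverse could still have poles, and we exclude them using Theorem C and a centralizer theorem of Rybnikov \cite{r05}. We do not use \cite[Theorem B]{ir21}, and we use \cite[Theorem A]{ir21} only for Theorem B(3).

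\subsection{}
Section 2 collects the facts we need. Section 3 constructs generators adapted to a point of $\oT$, and Section 4 proves Theorem C. In Section 5 we extend the family to $X_\Phi$. Theorem B is proved in Section 6, and the proof of Theorem A is completed in Section 7.

\section{Bethe subalgebras and the wonderful model}

\subsection{Notations.}
Let $\fh$ be the Lie algebra of $T$. We identify $\fg$ with $\fg^*$ by the Killing form $(\cdot,\cdot)$ and choose root vectors with $(e_\alpha,e_{-\alpha})=1$. For $y\in\fg$, the coefficient of $e_\alpha$ is $y^\alpha$, and $y^\fz$ is the orthogonal projection of $y$ to a reductive subalgebra $\fz\supset\fh$. The value of a character $\lambda$ at $C$ is $C^\lambda$. We put $s=t^{-1}$. Unless stated otherwise, degrees, symbols and $\gr$ refer to the first filtration. A holomorphic family of elements of $Y$ means a holomorphic map to some $Y^{(r)}$.

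\subsection{The Yangian.}\label{ss:yangian}
Let $V_1,\dots,V_n$ be the fundamental $Y$-modules. The $\fg$-module $V_i$ has the fundamental weight $\omega_i$ with multiplicity one, and its other weights are lower. The algebra $Y$ is generated by the coefficients $t_{ab}^{(r)}$ of the entries of the matrices $T^i(u)\in\End V_i\otimes Y[[u^{-1}]]$. The filtrations $F_1$ and $F_2$ give $t_{ab}^{(r)}$ the degrees $r$ and $r-1$. We use the following facts from \cite{wend}, \cite[Section 2]{ir19} and \cite[Section 2]{ir21}.

\begin{enumerate}
\item[(Y1)] $\gr Y$ is the graded Poisson algebra $\cO=\cO(G_1[[s]])$. The class of $t_{ab}^{(r)}$ in $\cO_r$ is the coefficient of $s^r$ in the corresponding matrix element of $g(s)\in G_1[[s]]$.
\item[(Y2)] $U(\fg)\subset Y$ and $Y^{(1)}=\bc\oplus\fg$. Each $T^i(u)$ is invariant under the diagonal action of $\fg$.
\item[(Y3)] Write $g(s)=\exp y(s)$ with $y(s)=\sum_{r\ge1}y_rs^r$, and put $a[r-1]=(a,y_r)$ for $a\in\fg$. This identifies $\cO$ with $S(\fg[t])$, and $\gr U(\fg)=S(\fg)$ with the polynomials in $y_1$. Let $I$ be the ideal generated by all $a[r]$. Up to a common nonzero factor, $\{a[p],b[q]\}\equiv[a,b][p+q]$ modulo $I^2$.
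\item[(Y4)] $\gr_2Y=U(\fg[t])$, and $Y$ has a PBW basis compatible with both filtrations. So an element of $Y^{(r)}\cap F_2^{(k)}Y$ has its class in $\cO_r$ inside $I^{r-k}$, and its class in the degree $k$ part of $U(\fg[t])$ has PBW degree at most $r-k$.
\end{enumerate}

For $0\ne f\in\cO$, let $\low f$ be the lowest nonzero homogeneous part of $f$ as an ordinary polynomial in the variables $a[r]$. By (Y3), if $\{f,f'\}=0$, then $\low f$ and $\low f'$ commute for the Lie--Poisson bracket of $\fg[t]$.

\subsection{Bethe subalgebras for $C\in\oT$.}
The variety $\oT$ is covered by charts $\oT_\Delta\simeq\bc^n$, one for each base $\Delta$ of $\Phi$, with coordinates $C^{-\alpha}$, $\alpha\in\Delta$. Each root extends to a morphism $\oT\to\bp^1$, and these morphisms separate points. Let $\omega_i$ be the highest weight of $V_i$ with respect to $\Delta$. For $C\in\oT_\Delta$ put
$$\tau_i(u,C)=\sum_\mu C^{\mu-\omega_i}\tr_{V_i[\mu]}T^i(u),\qquad \sigma_i(C,g)=\sum_\mu C^{\mu-\omega_i}\tr_{V_i[\mu]}g .$$
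Here the traces are those of the diagonal blocks given by the weight spaces, and $g\in G$ is close to $1$. Both expressions are regular in $C$, and a change of chart multiplies them by an invertible function. For $C\in T$ they are the usual traces of $CT^i(u)$ and $Cg$, up to a scalar.

The algebra $B(C)$ is generated by the coefficients $\tau_i^{(r)}(C)\in Y^{(r)}$ of $u^{-r}$. The \emph{classical Bethe subalgebra} $\wt B(C)\subset\cO$ is generated by their classes $\sigma_i^{(r)}(C)\in\cO_r$, which are the coefficients of $\sigma_i(C,g(s))$. The algebra $B(C)$ is commutative for $C\in T$ \cite{ir19}, hence for all $C\in\oT$.

\subsection{Local structure of $\oT$.}\label{ss:local}
For $C_0\in\oT$ put
$$\Psi=\Psi(C_0)=\{\alpha\in\Phi: C_0^\alpha=1\},\qquad \fz=\fz(C_0)=\fh\oplus\bigoplus_{\alpha\in\Psi}\fg_\alpha .$$
Let $\fh_\Psi$ be the span of the coroots of $\Psi$. Let $\Lambda$ be the germ at $C_0$ of the set $\{C: C^\alpha=1\text{ for all }\alpha\in\Psi\}$. Every $C$ near $C_0$ can be written uniquely as
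$$C=\exp(\chi)\,c,\qquad c\in\Lambda,\quad \chi\in\fh_\Psi\text{ small},$$
where $\alpha(\chi)=\log C^\alpha$ for $\alpha\in\Psi$. So $\oT$ is locally $\Lambda\times\fh_\Psi$, and $\Lambda\cap T$ is dense in $\Lambda$. By (Y2) and continuity along $\Lambda$, the algebra $B(C_0)$ commutes with $U(\fz)$.

We fix free homogeneous generators $P_1,\dots,P_n$ of $S(\fz)^\fz$, of degrees $d_i=m_i+1$. We choose each of them to be either linear or an invariant of a single simple ideal of $\fz$.

\subsection{Shift of argument subalgebras.}\label{ss:shift}
Let $\xi\in\fh$ be regular in $\fz$. We use three known results, applied to the simple ideals of $\fz$.

\begin{enumerate}
\item[(S1)] The derivatives $\partial_\xi^kP_i$, $0\le k<d_i$, freely generate a Poisson commutative subalgebra $A_\xi\subset S(\fz)$ \cite{mf}. Its transcendence degree $\sum d_i=\frac12(\dim\fz+n)$ is the largest possible for a Poisson commutative subalgebra.
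\item[(S2)] There is a commutative subalgebra $\cA_\xi\subset U(\fz)$ with $\gr\cA_\xi=A_\xi$, whose generators depend polynomially on $\xi$ \cite{r06,fftl}.
\item[(S3)] For $\xi$ outside a countable union of proper closed subsets, $A_\xi$ is the Poisson centralizer in $S(\fz)$ of its degree $2$ component \cite[Theorem 1]{r05}. We call such $\xi$ \emph{generic}.
\end{enumerate}

\subsection{The wonderful model.}\label{ss:model}
A \emph{layer} is a connected component of an intersection of hypersurfaces $\{C^\alpha=1\}\subset\oT$. The layers through $C_0$ correspond to the Levi subsystems $\Theta=\Psi\cap\operatorname{span}\Theta$ of $\Psi$. The variety $X=X_\Phi$ is obtained from $\oT$ by blowing up the layers with irreducible $\Theta$, in order of increasing dimension \cite{dcg,ir25}.

Over a neighborhood of $C_0$, it is the product of $\Lambda$ and the closure of the set of regular $\chi$ in $\fh_\Psi\times\prod_\Theta\bp(\fh_\Theta)$. Here $\Theta$ runs over the irreducible Levi subsystems of $\Psi$. This closure is the De Concini--Procesi model, so the following facts hold; see \cite{dcp}, \cite{afv} and \cite[Section 3]{ir25}.

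\begin{enumerate}
\item[(W1)] $X$ is smooth and $X\setminus T^{reg}$ is a normal crossing divisor. Near $\pi^{-1}(C_0)$ its components are the preimages of the components of $\oT\setminus T$, and one divisor $D_\Theta$ for each $\Theta$. For $\alpha\in\Psi$, the function $\alpha(\chi)$ has divisor $\sum_{\Theta\ni\alpha}D_\Theta$.
\item[(W2)] For $x\in\pi^{-1}(C_0)$, the set $\cS(x)=\{\Theta:x\in D_\Theta\}$ contains the irreducible components of $\Psi$. Any two of its members are comparable or orthogonal. There is a base $\Pi$ of $\Psi$ such that $\Pi\cap\Theta$ is a base of $\Theta$ for each $\Theta\in\cS(x)$. We call such a base \emph{adapted} to $x$.
\end{enumerate}

We call $x$ \emph{simple} if $\cS(x)$ consists only of the irreducible components $\Theta$ of $\Psi$. The simple points of $\pi^{-1}(C_0)$ form the dense open subset $\prod_\Theta\bp(\fh_\Theta^{reg})$. So a simple point is given by a regular $\xi\in\fh_\Psi$, up to scaling in each simple ideal. A point lying on only one component of $X\setminus T^{reg}$ is simple.

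\begin{lem}\label{le:coord}
Let $\Pi$ be adapted to $x$, and let $\gamma_\Theta$ be the highest root of $\Theta\in\cS(x)$. The ratios $\alpha(\chi)/\gamma_\Theta(\chi)$, for $\Theta\in\cS(x)$ and $\alpha\in\Pi\cap\Theta$, are holomorphic at $x$. Together with $\pi$ they embed a neighborhood of $x$. If they are holomorphic at $x'\in\pi^{-1}(C_0)$ and take the same values there, then $x'=x$.
\end{lem}
\begin{proof}
A member of $\cS(x)$ containing $\gamma_\Theta$ contains $\Theta$, so the ratios are holomorphic by (W1). Let $\Theta'$ be any irreducible Levi subsystem of $\Psi$, and let $\Theta$ be the smallest member of $\cS(x)$ containing it. The maximal members of $\cS(x)$ strictly inside $\Theta$ are mutually orthogonal. As $\Theta'$ is irreducible, some $\delta\in\Theta'$ lies in none of them. By (W1), $\delta/\gamma_\Theta$ is nonzero at $x$.

The projection to $\bp(\fh_{\Theta'})$ has affine coordinates $\beta/\delta=(\beta/\gamma_\Theta)/(\delta/\gamma_\Theta)$, $\beta\in\Theta'$. These are rational functions of our ratios with denominators nonzero at $x$. Both remaining claims follow.
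\end{proof}

\section{Local generators of Bethe subalgebras}

In Sections 3 and 4 we fix $C_0\in\oT_\Delta$ and keep the notation of \ref{ss:local}. Let $\Phi^+$ be the positive roots for $\Delta$. Put $\fm=\bigoplus_{\alpha\notin\Psi}\fg_\alpha$ and
$$c_\alpha(C)=\frac{C^\alpha+1}{C^\alpha-1}.$$
For $\alpha\notin\Psi$ this function is holomorphic near $C_0$.

\begin{lem}\label{le:kappa}
There is a holomorphic $\fz$-valued function $\kappa(C,g)$ near $(C_0,1)$ with the following properties.
\begin{enumerate}
\item $\sigma_i(C,g)=\sigma_i(C,\exp\kappa(C,g))$ for all $i$.
\item $\kappa(C,\exp y)=y$ for $y\in\fz$, and $\kappa(C,\exp y)=y^\fz+O(y^2)$ for $y\in\fg$.
\item For $h\in\fh$,
$$(h,\kappa(C,\exp y))=(h,y)+\frac12\sum_{\alpha\in\Phi^+\setminus\Psi}c_\alpha(C)\alpha(h)y^\alpha y^{-\alpha}+O(y^3).$$
\end{enumerate}
\end{lem}
\begin{proof}
Split $\fm=\fm_+\oplus\fm_-$ by the signs of the roots, and let $A=\Ad C^{-1}$. The operators $A|_{\fm_+}$ and $A^{-1}|_{\fm_-}$ are regular on $\oT_\Delta$, and at $C_0$ they have no eigenvalue $1$. Hence the map
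$$\fm_+\oplus\fm_-\oplus\fz\to G,\qquad (a,b,\kappa)\mapsto\exp(Aa)\exp(b)\exp(\kappa)\exp(-A^{-1}b)\exp(-a)$$
is holomorphic in $C$ and has invertible differential at $0$. Define $\kappa(C,g)$ as the last component of its inverse. Then (2) is clear.

It suffices to check (1) and (3) for $C\in T$. In this case $Cg=kC\exp(\kappa)k^{-1}$ with $k=\exp(a)\exp(A^{-1}b)$, which gives (1). Write $k=\exp w$, so that $\exp y=\exp(Aw)\exp(\kappa)\exp(-w)$. To first order, $w$ equals $w_1=(A-1)^{-1}(y-y^\fz)\in\fm$. Both $(A-1)\fg$ and $[\fm,\fz]$ are orthogonal to $\fh$. So the Campbell--Hausdorff formula gives
$$(h,\kappa)=(h,y)+\tfrac12(h,[Aw_1,w_1])+O(y^3).$$
The pair of roots $\pm\alpha$ contributes to $(h,[Aw_1,w_1])$ the term
$$\frac{C^{-\alpha}-C^\alpha}{(C^{-\alpha}-1)(C^\alpha-1)}\alpha(h)y^\alpha y^{-\alpha}=c_\alpha(C)\alpha(h)y^\alpha y^{-\alpha}.\qedhere$$
\end{proof}

For $C=\exp(\chi)c$ put
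$$\eta(C,g)=\log\bigl(\exp\chi\cdot\exp\kappa(C,g)\bigr)\in\fz,\qquad H_i(C,g)=P_i(\eta(C,g)).$$

\begin{lem}\label{le:change}
Near $(C_0,1)$, the tuples $(H_i(C,g))_i$ and $(\sigma_i(C,g))_i$ are related by an invertible holomorphic change of variables that depends holomorphically on $C$.
\end{lem}
\begin{proof}
By Lemma \ref{le:kappa}(1), $\sigma_i(C,g)=e^{-\omega_i(\chi)}\sigma_i(c,\exp\eta)$. The germ $y\mapsto\sigma_i(c,\exp y)$ on $\fz$ is $\fz$-invariant. By Chevalley's theorem it is a holomorphic function of $c$ and $P_1(y),\dots,P_n(y)$. We compute the Jacobian of these $n$ functions by restricting to $y\in\fh$.

The Jacobian of the characters of the $V_i$ is anti-invariant under the Weyl group and has highest term $e^\rho$, where $\rho=\sum\omega_i$. So it is the Weyl denominator. Hence, up to a nonzero constant,
$$\det\frac{\partial\sigma_i(c,\exp y)}{\partial y}=e^{\rho(y)}\prod_{\alpha\in\Phi^+}\bigl(1-c^{-\alpha}e^{-\alpha(y)}\bigr).$$
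On the other hand, $\det(\partial P_i/\partial y)$ is a nonzero multiple of $\prod_{\alpha\in\Phi^+\cap\Psi}\alpha(y)$. The quotient is invertible at $c=C_0$, $y=0$.
\end{proof}

\subsection{The generators.}\label{ss:gen}
Let $H_i^{(r)}(C)\in\cO_r$, $r\ge1$, be the coefficient of $s^r$ in $H_i(C,g(s))$. By Lemma \ref{le:change}, the tuple $(H_i^{(r)})_i$ is an invertible linear transform of $(\sigma_i^{(r)})_i$ plus polynomials in the $\sigma_j^{(q)}$ with $q<r$. All coefficients are holomorphic in $C$. So the $H_i^{(r)}(C)$ generate $\wt B(C)$ for $C$ near $C_0$. Substituting $\tau_j^{(q)}$ for $\sigma_j^{(q)}$, we obtain holomorphic generators $\hat H_i^{(r)}(C)\in Y^{(r)}$ of $B(C)$, whose classes in $\cO_r$ are the $H_i^{(r)}(C)$.

We have $\eta(C,g(s))=\chi+\sum_{r\ge1}\eta_rs^r$, with $\eta_r$ holomorphic in $C$. At $\chi=0$ we have $\eta_1=y_1^\fz$ and $\eta_r\equiv y_r^\fz$ modulo $I^2$. Let $P_i^{(r)}$, $r\ge d_i$, be the coefficient of $s^r$ in $P_i(y^\fz(s))$. Then
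\begin{equation}\label{eq:low}
\begin{gathered}
H_i^{(r)}(C_0)=0\ \ (r<d_i),\qquad H_i^{(d_i)}(C_0)=P_i(y_1^\fz),\\
\low H_i^{(r)}(C_0)=P_i^{(r)}\ \ (r\ge d_i).
\end{gathered}
\end{equation}
Let $\wt N\subset\wt B(C_0)$ be the subalgebra generated by the $H_i^{(r)}(C_0)$ with $r>d_i$. Let $N\subset B(C_0)$ be generated by the corresponding $\hat H_i^{(r)}(C_0)$.

\begin{lem}\label{le:simple}
Let $x\in\pi^{-1}(C_0)$ be the simple point given by $\xi$. Choose a root $\gamma_\Theta$ in each irreducible component $\Theta$ of $\Psi$. For $r\ge d_i$ put $f_i^{(r)}=H_i^{(r)}(C)$. For $r<d_i$ put $f_i^{(r)}=\gamma_\Theta(\chi)^{r-d_i}H_i^{(r)}(C)$, where $\Theta$ is the component to which $P_i$ belongs. Then the $f_i^{(r)}$ are holomorphic on $X$ near $x$, and their values at $x$ generate $A_\xi\cdot\wt N$.
\end{lem}
\begin{proof}
Near $x$ the $\fh_\Theta$-component of $\chi$ is $\gamma_\Theta(\chi)\xi_\Theta$, with $\xi_\Theta$ holomorphic. Let $r<d_i$. Every term in the coefficient of $s^r$ in $P_i(\chi+\sum\eta_qs^q)$ has degree at least $d_i-r$ in this component. The terms of degree exactly $d_i-r$ add up to $\partial_\chi^{d_i-r}P_i(\eta_1)/(d_i-r)!$. So $f_i^{(r)}$ is holomorphic, and $f_i^{(r)}(x)$ is a nonzero multiple of $\partial_\xi^{d_i-r}P_i(y_1^\fz)$. For $r\ge d_i$ use \eqref{eq:low}.
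\end{proof}

\section{The centralizer of a Bethe subalgebra}

We begin with the linearized problem. The last step of the next proof is the usual computation of invariants of truncated current algebras; compare \cite{rt}.

\begin{prop}\label{pr:linear}
The elements $P_i^{(r)}$, $r>d_i$, are algebraically independent over $S(\fz)$. If $f\in S(\fg[t])$ commutes with all $P_i^{(r)}$, $r\ge d_i$, for the Lie--Poisson bracket, then $f\in S(\fz)[P_i^{(r)}:r>d_i]$.
\end{prop}
\begin{proof}
Suppose $f$ depends on $y_1,\dots,y_l$, and let $f_r$ be its $\fg$-valued gradient in $y_r$. Put $k=2l+1$. The element $\frac12\sum_{p=1}^k(y_p^\fz,y_{k+1-p}^\fz)$ is a polynomial in the $P_i^{(r)}$, so it commutes with $f$. This means that
\begin{equation}\label{eq:bracket}
\sum_{r=1}^l\sum_{p=1}^k(f_r,[y_{k+r-p},y_p^\fz])=0.
\end{equation}
The part of \eqref{eq:bracket} that is bilinear in $y_{l+1}^\fz$ and the $\fm$-component of $y_{l+r}$ shows that $f_r$ is orthogonal to $[\fm,\fz]=\fm$. So $f\in S(\fz[t])$, and we may assume that all $y_q$ lie in $\fz$.

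Now the terms with $r\le p\le k$ cancel under $p\mapsto k+r-p$. In what remains, the part linear in $y_{k+j}$ gives $\sum_{r>j}(f_r,[a,y_{r-j}])=0$ for all $a\in\fz$ and $j\ge1$. Thus $f$ is invariant under conjugation of $y(s)$ by $\exp(s^ja)$.

Consider the map
$$\varphi:\fz^{reg}\times\fz^{l-1}\to\fz^{reg}\times\bc^{n(l-1)},\qquad (y_1,\dots,y_l)\mapsto\bigl(y_1,(P_i^{(d_i+j)})_{i,\,1\le j<l}\bigr).$$
The function $P_i^{(d_i+j)}$ equals $dP_i(y_1)(y_{j+1})$ plus a polynomial in $y_1,\dots,y_j$. For regular $y_1$, the differentials $dP_i(y_1)$ are linearly independent and have common kernel $[\fz,y_1]$ \cite{k63}. So $\varphi$ is smooth and surjective, which proves the algebraic independence.

If two points of a fiber of $\varphi$ agree up to $y_j$, their components $y_{j+1}$ differ by an element of $[\fz,y_1]$. Conjugation by a suitable $\exp(s^ja)$ removes this difference. Hence $f$ is constant on the fibers, and it comes from a regular function on $\fz^{reg}\times\bc^{n(l-1)}$. That function is a polynomial, because $\fz\setminus\fz^{reg}$ has codimension at least $2$.
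\end{proof}

\begin{thm}\label{th:centr}
\begin{enumerate}
\item The Poisson centralizer of $\wt B(C_0)$ in $\cO$ is $S(\fz)\otimes\wt N$. For every nonzero $f$ in it, $\low f\in S(\fz[t])$.
\item The centralizer of $B(C_0)$ in $Y$ is $U(\fz)\otimes N$.
\item $B(C_0)=ZU(\fz)\otimes N$ and $\gr B(C_0)=\wt B(C_0)=S(\fz)^\fz\otimes\wt N$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eq:low} and Proposition \ref{pr:linear}, the generators of $\wt N$ are algebraically independent over $S(\fz)$. So both products are tensor products, and $\gr(U(\fz)\otimes N)=S(\fz)\otimes\wt N$. They lie in the respective centralizers by \ref{ss:local}.

Let $f\in\cO_r$ be a nonzero element commuting with $\wt B(C_0)$. By \eqref{eq:low} and Proposition \ref{pr:linear}, $\low f$ lies in $S(\fz)[P_i^{(j)}:j>d_i]$. So it equals $\low f'$ for some $f'\in S(\fz)\otimes\wt N$ of degree $r$. We replace $f$ by $f-f'$ and repeat. The process stops because $\cO_r\cap I^{r+1}=0$. This proves (1), and (2) follows by taking symbols.

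The algebra $B(C_0)$ lies in $U(\fz)\otimes N$ and commutes with $U(\fz)$, so it lies in $ZU(\fz)\otimes N$. Its associated graded contains $\wt B(C_0)$, which equals $S(\fz)^\fz\otimes\wt N$ by \eqref{eq:low}. This proves (3).
\end{proof}

Parts (2) and (3) give Theorem C. They also show that $B(C_0)$ is maximal commutative in $Y^\fz$.

\begin{rem}
This maximality can fail for non-semisimple $C\in G$. Let $\fg$ be of type $G_2$, with short simple root $a$ and long simple root $b$. Take the subregular unipotent element $C=\exp(e_b+e_{2a+b})$. Its centralizer $\fz(C)$ lies in the span of the $e_\alpha$ for which $\alpha$ has positive $b$-coefficient. So $e_{3a+2b}$ is central in $\fz(C)$. It therefore lies in $Y^{\fz(C)}$ and commutes with $B(C)$. The element of $T$ on which $a=-1$ and $b=1$ commutes with $C$, so it fixes $B(C)$ pointwise. But it changes the sign of $e_{3a+2b}$, and hence $e_{3a+2b}\notin B(C)$.
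\end{rem}

\section{Extension of the family to the wonderful model}

\subsection{The slice.}
Fix $x\in X$, put $C_0=\pi(x)$, and choose a base $\Pi$ of $\Psi$ adapted to $x$. Let $\Psi^+$ be the corresponding positive roots, and let $\fz=\bigoplus\fz_k$ be the grading by height. Complete $e=\sum_{\alpha\in\Pi}e_\alpha$ to a principal $\mathfrak{sl}_2$-triple $(e,2\rho^\vee,f)$ of $\fz$, with $\rho^\vee\in\fh$. Consider the affine space
$$\Sigma=\Bigl\{y(s)=\sum_{r\ge1}y_rs^r:\ y_1\in e+\bigoplus_{k\le0}\fz_k,\quad y_r\in\fz^f\text{ for }r\ge2\Bigr\}.$$
Let $R$ be its algebra of polynomial functions. We give degree $r+k$ to the coordinates on the $\fz_{-k}$-component of $y_r$. By \cite{k63}, $\dim\fz_k=\#\{i:m_i\ge k\}$ and $\dim\fz^f\cap\fz_{-k}=\#\{i:m_i=k\}$ for $k\ge0$. So $R$ has exactly $n$ generators in each positive degree.

For $n$ elements of $R_r$, let $J$ be the determinant of their linear parts. A collection with $n$ homogeneous elements in each positive degree freely generates $R$ if and only if $J\ne0$ in each degree.

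For $C=\exp(\chi)c$ near $C_0$, define $\iota_C:\Sigma\to G_1[[s]]$ by
$$\iota_C(y)=\exp(-\chi)\exp(\chi+y(s)).$$
This map commutes with the flow $y(s)\mapsto\Ad(\exp(-a\rho^\vee))\,y(e^as)$, which defines the grading of $R$. So the pullback $\wt p_C=\iota_C^*:\cO^\fh\to R$ is a graded homomorphism, and it is holomorphic in $C$. By Lemma \ref{le:kappa}(2), $\wt p_C(H_i^{(r)}(C))$ is the coefficient of $s^r$ in $P_i(\chi+y(s))$.

\begin{lem}\label{le:jac}
Up to a nonzero constant,
$$J\bigl(\wt p_CH_1^{(r)}(C),\dots,\wt p_CH_n^{(r)}(C)\bigr)=\prod_{\alpha\in\Psi^+,\ \hgt\alpha\ge r}\alpha(\chi).$$
\end{lem}
\begin{proof}
Write the gradient as $\nabla P_i(\chi+se)=\sum_{k=0}^{m_i}v_{i,k}s^k$. Equivariance under $\exp(a\rho^\vee)$ gives $v_{i,k}\in\fz_k$. The vectors $v_{i,m_i}=\nabla P_i(e)$ do not depend on $\chi$, and they form a basis of $\fz^e$ \cite{k63}. Let $\delta_k$ be the determinant of the vectors $v_{i,k}$ with $m_i\ge k$ in a fixed basis of $\fz_k$. For large $k$ the determinant is empty and $\delta_k=1$.

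The linear part of $\wt p_CH_i^{(r)}(C)$ is
$$(v_{i,r-1},y_1)+\sum_{k\le r-2}(v_{i,k},y_{r-k}),$$
where $v_{i,k}=0$ for $k>m_i$. For the rows with $m_i\le r-2$ the first term is absent. The spaces $\fz^e\cap\fz_k$ and $\fz^f\cap\fz_{-k}$ are dual. So these rows form a block triangular matrix in the remaining variables, with constant invertible diagonal blocks. Hence $J$ is a nonzero constant times $\delta_{r-1}$.

For $k\ge1$, the map $\ad e:\fz_{k-1}\to\fz_k$ is onto, and the constant vectors $v_{i,k-1}$ with $m_i=k-1$ form a basis of its kernel. So $\delta_{k-1}$ is a nonzero constant times the determinant of the vectors $[e,v_{i,k-1}]$ with $m_i\ge k$. The gradient commutes with $\chi+se$, which gives $[e,v_{i,k-1}]=-[\chi,v_{i,k}]$. Therefore
$$\delta_{k-1}=\mathrm{const}\cdot\delta_k\prod_{\hgt\alpha=k}\alpha(\chi),$$
and the lemma follows by descending induction.
\end{proof}

\subsection{The classical family.}
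Let $W$ be a small neighborhood of $x$ in $X$ that meets only the boundary components through $x$. Put $W^\circ=W\cap T^{reg}$, and write $\wt p_w$ for $\wt p_{\pi(w)}$. By Lemma \ref{le:jac}, for $C\in W^\circ$ the elements $\wt p_CH_i^{(r)}(C)$ freely generate $R$. So $\wt p_C:\wt B(C)\to R$ is an isomorphism, and $\gr B(C)=\wt B(C)$. Let $\wt L_C:R\to\cO^\fh$ be the inverse isomorphism onto $\wt B(C)$.

\begin{prop}\label{pr:classical}
In each degree, $\wt L$ extends holomorphically to $W$.
\end{prop}
\begin{proof}
By Hartogs' theorem, it suffices to extend $\wt L$ near a point $w\in W$ that lies on exactly one boundary component. If this component comes from $\oT\setminus T$, then all $\alpha(\chi)$ are nonzero at $w$, and Lemma \ref{le:jac} applies directly.

Suppose it is $D_\Theta$, with $\Theta\in\cS(x)$. Then $w$ is simple and $\Psi(\pi(w))=\Theta$. Mark with a prime the objects of Section 3 attached to $\pi(w)$. By \ref{ss:gen}, the tuples $(H_i'^{(r)})_i$ and $(H_i^{(r)})_i$ differ near $w$ by an invertible linear transformation and by products of elements of smaller positive degree. Such products have no linear part in $R$. So by Lemma \ref{le:jac} and (W1), $J(\wt p_CH_i'^{(r)})$ is a unit times a power of a local equation of $D_\Theta$. The exponent is
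$$\#\{\alpha\in\Theta\cap\Psi^+:\hgt\alpha\ge r\}=\sum_{k\ge r}\#\{i:m_i'\ge k\}=\sum_i\max(d_i'-r,0).$$
Here we use that $\Pi\cap\Theta$ is a base of $\Theta$, so that heights in $\Theta$ and in $\Psi$ agree.

This exponent is exactly the total power removed in Lemma \ref{le:simple}. So the holomorphic elements $f_i'^{(r)}$ of that lemma have $J(\wt p_wf_i'^{(r)})\ne0$ for all $r$. The rule $\wt p f_i'^{(r)}\mapsto f_i'^{(r)}$ now defines the required extension near $w$.
\end{proof}

For $w\in W$ put $\wt B_w=\wt L_w(R)$. By continuity $\wt L_w$ is a graded algebra homomorphism and $\wt p_w\wt L_w=\mathrm{id}$. So $\wt B_w\simeq R$ is the limit of $\wt B(C)$ as $C\to w$. In particular it does not depend on the slice, and it is defined for all points of $X$. For the simple point $x$ given by $\xi$, Lemma \ref{le:simple} shows that $\wt B_x\supset A_\xi\otimes\wt N$. Both algebras are free with $n$ generators in each degree, so
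\begin{equation}\label{eq:simple}
\wt B_x=A_\xi\otimes\wt N.
\end{equation}

\subsection{The quantum family.}
Fix a linear isomorphism $q:\cO^\fh\to Y^\fh$ that sends each homogeneous element to an element with that symbol. Put $p_w=\wt p_w\circ q^{-1}$. For $C\in W^\circ$, the map $p_C:B(C)\to R$ is an isomorphism of filtered vector spaces, since its associated graded is $\wt p_C$. Let $L_C$ be its inverse. Then
\begin{equation}\label{eq:symbol}
L_C(\phi)-q\wt L_C(\phi)\in (Y^{(r-1)})^\fh\qquad\text{for }\phi\in R_r.
\end{equation}
Counting dimensions gives $B(C)\cap Y^{(1)}=(Y^{(1)})^\fh=\bc\oplus\fh$. So for $r\le2$ the element $q\wt L_C(\phi)$ lies in $B(C)$, and therefore
\begin{equation}\label{eq:quadr}
L_C(\phi)=q\wt L_C(\phi)\qquad\text{for }\phi\in R_r,\ r\le2.
\end{equation}

\begin{prop}\label{pr:quantum}
For each $\phi\in R$, the function $C\mapsto L_C(\phi)$ extends holomorphically to $W$.
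\end{prop}
\begin{proof}
Apply Cramer's rule to the monomials in the $\hat H_i^{(r)}(C)$. It shows that $L(\phi)$ is meromorphic on $W$, and holomorphic wherever all $\alpha(\chi)$ are nonzero. So it is enough to exclude a pole along each $D_\Theta$.

Suppose the pole has order $k>0$. Let $\varepsilon$ be a local equation of $D_\Theta$. Then $\varepsilon^kL(\phi)$ is holomorphic at the points of $D_\Theta$ that lie on no other boundary component, and it does not vanish identically there. These points are simple, and the map from them to $\bp(\fh_\Theta)$ is a submersion. So we can choose such a point $w$, given by a generic $\xi$, at which the value $b\in Y^\fh$ of $\varepsilon^kL(\phi)$ is nonzero.

Let $\wt b\ne0$ be the symbol of $b$. Since $p(\varepsilon^kL(\phi))=\varepsilon^k\phi$, we have $p_w(b)=0$. As $\wt p_w$ is graded, it follows that $\wt p_w(\wt b)=0$.

By continuity, $b$ commutes with all $\tau_i^{(r)}(\pi(w))$. By \eqref{eq:quadr} and Proposition \ref{pr:classical}, it also commutes with $q\wt L_w(R_2)$. So $\wt b$ Poisson commutes with $\wt B(\pi(w))$ and with the degree $2$ component of $\wt B_w$. Let $\fz'$ and $\wt N'$ be attached to $\pi(w)$. Theorem \ref{th:centr}(1) gives $\wt b\in S(\fz')\otimes\wt N'$. Since $\wt N'$ is central in this algebra, (S3) and \eqref{eq:simple} give $\wt b\in A_\xi\otimes\wt N'=\wt B_w$. But $\wt p_w$ is injective on $\wt B_w$, so $\wt b=0$. This is a contradiction.
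\end{proof}

\begin{thm}\label{th:family}
The family $B(C)$ extends to a family of commutative subalgebras $B_x$, $x\in X$, for which the maps $x\mapsto B_x\cap Y^{(k)}\in\Gr(d(k),Y^{(k)})$ are morphisms. Moreover, $B_x\supset B(\pi(x))$ and $\gr B_x=\wt B_x$. In particular, $B_x$ is a polynomial algebra with $n$ generators in each positive degree.
\end{thm}
\begin{proof}
For $w\in W$ put $B_w=L_w(R)$. The maps $L_w$ and $p_w$ are filtered, and $p_wL_w=\mathrm{id}$ by continuity. So $B_w\cap Y^{(k)}=L_w(R_{\le k})$ has dimension $d(k)$ and depends holomorphically on $w$. These local extensions agree on overlaps because $T^{reg}$ is dense. They are algebraic because $X$ is projective.

Being a commutative subalgebra and containing $\tau_i^{(r)}(\pi(w))$ are closed conditions, so they hold for all $w$. Relation \eqref{eq:symbol} also persists, and it gives $\gr B_w=\wt B_w\simeq R$.
\end{proof}

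\section{Description of the limit subalgebras}

In this section $x\in\pi^{-1}(C_0)$, and $\fz$, $N$, $\wt N$ are attached to $C_0$. Theorems \ref{th:centr} and \ref{th:family} give
\begin{equation}\label{eq:between}
ZU(\fz)\otimes N=B(C_0)\subset B_x\subset U(\fz)\otimes N.
\end{equation}

\subsection{Proof of Theorem B(1).}
First let $x$ be simple, with $\xi$ generic. By \eqref{eq:quadr}, $B_x$ contains every element of $(Y^{(2)})^\fh$ whose symbol lies in $\wt B_x$. By \eqref{eq:simple}, it therefore contains $\cA_\xi\cap Y^{(2)}$. By (S2) and (S3), the centralizer of this space in $U(\fz)$ is $\cA_\xi$. So \eqref{eq:between} gives $B_x\subset\cA_\xi\otimes N$. The two sides have the same associated graded, so they are equal.

Generic $\xi$ are dense, so by (S2) we have $B_x\supset\cA_\xi$ for every simple $x$. Comparing associated graded algebras again, we get $B_x=\cA_\xi\otimes N$.

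For arbitrary $x$ in the fiber, put $\cA_x=B_x\cap U(\fz)$. Simple points are dense in the fiber, so by semicontinuity $\dim\cA_x\cap Y^{(k)}\ge\dim\cA_\xi\cap Y^{(k)}$ for all $k$. On the other hand $\cA_x\otimes N\subset B_x$, and $\dim B_x\cap Y^{(k)}$ does not depend on $x$. Hence all these inequalities are equalities, and $B_x=\cA_x\otimes N$. The spaces $\cA_x\cap Y^{(k)}$ then vary continuously along the fiber, so $\cA_x$ is indeed the limit of the $\cA_\xi$. Together with \eqref{eq:between}, this gives $B_x=B(C_0)\otimes_{ZU(\fz)}\cA_x$. \qed

\subsection{Proof of Theorem B(2).}
By Theorem \ref{th:family}, it remains to show that $\wt B_x$ equals its Poisson centralizer. The maximality of $B_x$ then follows by taking symbols. We argue as in \cite{tar,r05}.

Put $A_x=\gr\cA_x$, so that $\wt B_x=A_x\otimes\wt N$. The algebra $\wt B_x$ is free with $n$ generators of degree $r$, and $\wt N$ is free with $\#\{i:d_i<r\}$ generators of degree $r$. So $A_x$ is free with $\#\{i:d_i\ge r\}$ generators of degree $r$. Its transcendence degree is therefore $\sum d_i$.

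By Theorem \ref{th:centr}(1), it suffices to show that any $a\in S(\fz)$ commuting with $A_x$ lies in $\wt B_x$. Such an $a$ is $\fh$-invariant, since $\fh\subset A_x$. It is algebraic over $A_x$ by the bound in (S1). So $a'=a-\wt L_x\wt p_x(a)$ is algebraic over $\wt B_x$, and $\wt p_x(a')=0$. If $a'\ne0$, an equation of least degree for $a'$ over $\wt B_x$ has a nonzero constant term. Applying $\wt p_x$ to the equation shows that $\wt p_x$ kills this term. This contradicts the injectivity of $\wt p_x$ on $\wt B_x$. Hence $a'=0$. \qed

\subsection{Proof of Theorem B(3).}
We need two facts from \cite{ir21}. First, $\cG_\fz$ is graded by the degree in $t$, and its associated graded for the PBW filtration is freely generated by the $P_i^{(j)}$, $j\ge d_i$. Second, $\gr_2B(C)=\cG_{\fz(C)}$ for $C\in T$. We begin by extending the second fact to any $C_0\in\oT$.

Give $P_i^{(j)}$ the bidegree $(j,j-d_i)$. Let $\nu(r,k)$ be the number of monomials in these elements whose bidegree is at most $(r,k)$ in both entries. For $C\in\Lambda$ near $C_0$ we have $\fz(C)=\fz$, and \eqref{eq:low} holds at $C$. By Theorem \ref{th:centr}(3), the spaces $B(C)\cap Y^{(r)}$ form a vector bundle of rank $\nu(r,\infty)$ on $\Lambda$. By (Y4) and \eqref{eq:low},
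\begin{equation}\label{eq:nu}
\dim B(C)\cap Y^{(r)}\cap F_2^{(k)}Y\le\nu(r,k).
\end{equation}

Let $\cG^{(r)}\subset\cG_\fz$ be the sum over $k$ of the spaces of elements of $t$-degree $k$ and PBW degree at most $r-k$. Its part of $t$-degree at most $k$ has dimension $\nu(r,k)$. For $C\in\Lambda\cap T$, (Y4) gives $\gr_2(B(C)\cap Y^{(r)})\subset\cG^{(r)}$. The dimensions agree, so these spaces are equal, and \eqref{eq:nu} is an equality. By semicontinuity, \eqref{eq:nu} is an equality on all of $\Lambda$. So $\gr_2(B(C)\cap Y^{(r)})$ is continuous on $\Lambda$, and it equals $\cG^{(r)}$ at $C_0$ as well. Thus $\gr_2B(C_0)=\cG_\fz$.

Now for $j>d_i$ choose $\theta_{ij}\in B(C_0)$ such that $\gr_2\theta_{ij}$ has PBW symbol $P_i^{(j)}$. The elements $\gr_2\theta_{ij}$ generate $\cG_\fz$ over $ZU(\fz)$. So the $\theta_{ij}$ generate $B(C_0)$ over $ZU(\fz)$, and they generate $B_x$ over $\cA_x$. By Proposition \ref{pr:linear}, the monomials in the $\gr_2\theta_{ij}$ are linearly independent over $U(\fz)$. Since $U(\fz)\subset F_2^{(0)}Y$, we obtain $\gr_2B_x=\cA_x[\gr_2\theta_{ij}]=\cG_\fz\cdot\cA_x$. \qed

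\section{The parameter space}

By Theorem \ref{th:family} we have surjective morphisms $X\to Z_r$. Since $X$ is projective, Theorem A will follow once we show that $X\to Z_3$ is injective and has injective differential. We first recover $\pi(x)$ from the cubic part of $B_x$.

\begin{prop}\label{pr:cubic}
If $\wt B_x$ and $\wt B_{x'}$ have the same component of degree $3$, then $\pi(x)=\pi(x')$.
\end{prop}
\begin{proof}
Put $C_0=\pi(x)$, and mark the objects attached to $\pi(x')$ with a prime. The function $\frac12(\kappa(C_0,g),\kappa(C_0,g))$ is a polynomial in the $H_i(C_0,g)$. So its coefficient of $s^3$ at $g=g(s)$ lies in $\wt B_x$. This coefficient is
$$\Omega=(y_1^\fz,y_2^\fz)+(y_1^\fz,\kappa_2(y_1)),$$
where $\kappa_2(y)$ is the quadratic Taylor term of $\kappa(C_0,\exp y)$. Since $\Omega\in\wt B_{x'}$, Theorem \ref{th:centr}(1) gives $\low\Omega=(y_1^\fz,y_2^\fz)\in S(\fz'[t])$. So $\fz\subset\fz'$, and by symmetry $\fz=\fz'$.

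Now $\Omega-\Omega'\in\wt B_x$ is a homogeneous cubic polynomial in $y_1$. By Theorem \ref{th:centr}(1) it depends only on $y_1^\fz$. By Lemma \ref{le:kappa}(3), its value at $y_1=h+y$, with $h\in\fh$ and $y\in\fm$, is
$$\frac12\sum_{\alpha\in\Phi^+\setminus\Psi}\bigl(c_\alpha(C_0)-c_\alpha(C_0')\bigr)\alpha(h)y^\alpha y^{-\alpha}.$$
Hence $c_\alpha(C_0)=c_\alpha(C_0')$ for all $\alpha\notin\Psi$. So every root takes the same value at $C_0$ and $C_0'$, and $C_0=C_0'$.
\end{proof}

\subsection{The quadratic part.}
The space $E=\cO_2^\fh/S^2(\fh)$ consists of the classes of the elements
$$(h,y_2)+\frac12\sum_{\alpha\in\Phi^+}z_\alpha y_1^\alpha y_1^{-\alpha},\qquad h\in\fh,\ z_\alpha\in\bc.$$
We regard $z_\alpha=z_{-\alpha}$ and all $\lambda\in\fh^*$ as linear functions on $E$. Let $Q(x)\in\Gr(n,E)$ be the image of the degree $2$ component of $\wt B_x$. The map $Q$ factors through $X\to Z_2$. For regular $C$, Lemma \ref{le:kappa}(3) with $\fz=\fh$ shows that $Q(C)$ is given by the equations $z_\alpha=c_\alpha(C)\,\alpha$. These are the Bethe subspaces of \cite{ir25}, and the following computation is close to those in \cite{afv,ir25}.

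\begin{prop}\label{pr:immersion}
The map $Q:X\to\Gr(n,E)$ has injective differential everywhere, and it is injective on each fiber of $\pi$.
\end{prop}
\begin{proof}
Let $x\in\pi^{-1}(C_0)$, and let $\Pi$ be adapted to $x$. Complete $\Pi$ to a basis of $\fh^*$ by elements $\lambda_j$. For $\alpha\in\Psi$ put $\vartheta_\alpha=1/c_\alpha=\tanh(\alpha(\chi)/2)$. For regular $C$ near $C_0$, the functions $z_\alpha$ ($\alpha\in\Pi$) and $\lambda_j$ are coordinates on $Q(C)$. The remaining coordinates of $E$ are expressed on $Q(C)$ as follows:
\begin{align*}
\alpha&=\vartheta_\alpha z_\alpha &&\text{for }\alpha\in\Pi,\\
z_\gamma&=\textstyle\sum_\alpha k_\alpha(\vartheta_\alpha/\vartheta_\gamma)z_\alpha&&\text{for }\gamma=\textstyle\sum k_\alpha\alpha\in\Psi^+,\\
z_\gamma&=c_\gamma\bigl(\textstyle\sum_\alpha k_\alpha\vartheta_\alpha z_\alpha+\sum_j l_j\lambda_j\bigr)&&\text{for }\gamma=\textstyle\sum k_\alpha\alpha+\sum l_j\lambda_j\notin\Psi.
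\end{align*}
All coefficients here are holomorphic at $x$. For the second line this follows from (W1), because a member of $\cS(x)$ containing $\gamma$ contains every $\alpha$ with $k_\alpha\ne0$. So $Q(x)$ lies in the corresponding affine chart of the Grassmannian, and the coefficients are its affine coordinates. Up to nonzero constant factors, they include
\begin{itemize}
\item $\vartheta_\alpha$ for $\alpha\in\Pi$;
\item $c_\gamma$ for $\gamma\notin\operatorname{span}\Psi$;
\item $\vartheta_\alpha/\vartheta_{\gamma_\Theta}$ for $\Theta\in\cS(x)$ and $\alpha\in\Pi\cap\Theta$.
\end{itemize}

The differentials of the first two groups span $T^*_{C_0}\oT$. Indeed, let $C_0\in\oT_\Delta$ and $\gamma\in\Delta$. If $\gamma\notin\operatorname{span}\Psi$, then $c_\gamma$ is a fractional linear transform of the coordinate $C^{-\gamma}$. Otherwise $C_0^{-\gamma}\ne0$, and $d\log C^{-\gamma}$ is a linear combination of the $d\vartheta_\alpha$.

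A function in the third group equals $\alpha(\chi)/\gamma_\Theta(\chi)$ times $1+O(\chi^2)$. So it has the same value and the same differential as this ratio at any point of $\pi^{-1}(C_0)$ where either of them is holomorphic. By Lemma \ref{le:coord}, the differential of $Q$ at $x$ is injective.

Finally, suppose $x'\in\pi^{-1}(C_0)$ and $Q(x')=Q(x)$. Then the affine coordinates above are holomorphic at $x'$ and take the same values as at $x$. Lemma \ref{le:coord} gives $x'=x$.
\end{proof}

Propositions \ref{pr:cubic} and \ref{pr:immersion} show that $X\to Z_r$ is an isomorphism for every $r\ge3$. This completes the proof of Theorem A.

\begin{rem}
In each exceptional type the highest root has a coefficient equal to $3$. So $T$ contains an element $C_0$ of order $3$ whose centralizer $\fz$ is semisimple. The element $C_0^{-1}\ne C_0$ has the same centralizer. All generators of $N$ have degree at least $3$, so $B_x\cap Y^{(2)}=\cA_x\cap Y^{(2)}$ over both points. Hence the two fibers of $\pi$ have the same image in $Z_2$, and $X\to Z_2$ is not injective.
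\end{rem}

\end{document}
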